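\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{q}{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\RP}{\mathbb{R}\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kn}{\operatorname{Kn}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\SU}{\operatorname{SU}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
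\title{Compact complex curves in spaces of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an oriented $3$-manifold. A conformal structure on $M$ turns the space of knots $\Kn(M)$ into a formally complex manifold. We find all $M$ for which $\Kn(M)$ contains a compact complex submanifold of positive dimension for some conformal structure. They are the circle bundles over closed surfaces, the quotients of $\SU(2)$ by its finite subgroups, five of the six closed flat manifolds, and the connected sums of copies of $S^1\times S^2$. We also prove that a knot type in $S^3$ occurs in such a submanifold if and only if it is a torus knot. In both cases the only obstruction is the vanishing of the periods of the Marsden--Weinstein form. The families of torus knots come from a flexibility theorem which makes several foliations conformal for a single smooth metric.

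MSC classes: 53C28, 57K35, 58D10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Complex geometry of the space of knots}

Throughout the paper $M$ is a connected oriented smooth $3$-manifold without boundary, and $\Kn(M)$ is the space of oriented embedded circles in $M$. A tangent vector to $\Kn(M)$ at $\gamma$ is a normal vector field along $\gamma$. A volume form $\nu$ gives the Marsden--Weinstein symplectic form \cite{MW}
\[
\omega_\nu(u,v)=\int_\gamma\nu(u,v,\cdot\,).
\]
A conformal structure gives an almost complex structure, the quarter turn in the normal planes. Brylinski \cite{Br} proved that it is formally integrable, and Lempert \cite{Lem} that it nevertheless has no holomorphic charts.

D\'eev and Rogov \cite{DR} began the study of finite-dimensional complex submanifolds of $\Kn(M)$, which they call \emph{holomorphic families of knots}. They showed that a compact family has a projective base, bounded its dimension by two in the real analytic case, and characterised the families of geodesics of the round $S^3$ and $\RP^3$. Their compact examples consist of round circles, of projective lines, or of the fibres of a circle bundle over a Riemann surface. This leaves open the basic existence problem: \emph{which manifolds, and which knots, occur in compact holomorphic families?}

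There is one evident obstruction. The form $\omega_\nu$ restricts to a K\"ahler form on the base, so it must have a non-zero period. Then $M$ receives a map of non-zero degree from a circle bundle. Kotschick and Neofytidis \cite{KN} classified the manifolds receiving such maps; they include all closed Seifert manifolds and all connected sums of spherical space forms. This condition takes no account of the knots being embedded, nor of the holomorphicity equation.

\subsection{Main results}

Our first theorem answers the question about manifolds.

\begin{mainthm}[Sections \ref{sec examples} and \ref{sec topology}]\label{main manifolds}
The following conditions on $M$ are equivalent.
\begin{itemize}
\item[(i)] For some conformal structure, $M$ carries a compact holomorphic family of knots of positive dimension.
\item[(ii)] The form $\omega_\nu$ has a non-zero period on $\Kn(M)$.
\item[(iii)] $M$ is diffeomorphic to one of the following:
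\begin{itemize}
\item[(a)] a circle bundle over a closed, possibly non-orientable, surface;
\item[(b)] $\Gamma\backslash\SU(2)$, where $\Gamma$ is a finite subgroup of $\SU(2)$;
\item[(c)] a closed flat manifold other than the Hantzsche--Wendt manifold;
\item[(d)] a connected sum of copies of $S^1\times S^2$.
\end{itemize}
\end{itemize}
\end{mainthm}

For instance, the Poincar\'e sphere is on the list, and no other homology sphere except $S^3$ is. The answer is not homotopy invariant: $L(7,1)$ is on the list and $L(7,2)$ is not. The equivalence of (ii) and (iii) is a statement of symplectic topology. It tells when the prequantisation of $\Kn(M)$ (see \cite{Br,CI}) imposes a condition on the volume of $M$.

The second theorem answers the question about classical knots. We count the unknot as a torus knot.

\begin{mainthm}[Corollary \ref{cor torus} and Theorem \ref{thm torus}]\label{main knots}
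The following conditions on a knot $K\subset S^3$ are equivalent.
\begin{itemize}
\item[(i)] For some conformal structure on $S^3$, there is a compact holomorphic family of positive dimension whose members are isotopic to $K$.
\item[(ii)] The form $\omega_\nu$ has a non-zero period on the component of $K$ in $\Kn(S^3)$.
\item[(iii)] $K$ is a torus knot.
\end{itemize}
In (i) one can take the base to be $\CP^1$ and the conformal structure to be round outside a solid torus.
\end{mainthm}

The most delicate implication is (iii)$\Rightarrow$(i). The Seifert fibration of $S^3$ by $(p,q)$ torus knots is not a family, because it degenerates at the exceptional fibres. In the family that we construct, $2pq$ knots pass through a general point. Each of them imposes two conditions on the conformal structure at that point, which has only five parameters. We overcome this with Theorem \ref{thm flex}. Roughly speaking, it says that any number of functions from a $3$-dimensional domain to $\CC$, in suitably general position, can be uniformly approximated by submersions that are horizontally conformal for one and the same smooth metric.

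\begin{rmk}
Several of our tools have well-known sources. The use of torus decompositions to study spaces of knots goes back to Hatcher and Budney, see \cite{Bu}. The formulae of Section \ref{sec torus} describe Legendrian curves in $\CP^3$, as in Bryant \cite{Bry}, meeting LeBrun's CR twistor space \cite{LeB}; their relation to knots is due to Lempert \cite{Lem}. The first step in the proof of Theorem \ref{thm flex} is Gromov's convex integration \cite{Gr}. Lemma \ref{lem linear} is a constant coefficient instance of the theory in \cite{IMOT}. The idea of removing a finite-dimensional cokernel by non-linear effects appears in obstruction-free gluing for the Einstein equations \cite{CR,MOT}.
\end{rmk}

\subsection{Organisation of the paper}

Section \ref{sec families} contains the definitions and the implications (i)$\Rightarrow$(ii). In Section \ref{sec examples} we construct families on the manifolds (a)--(d). In Section \ref{sec topology} we prove the implications (ii)$\Rightarrow$(iii), which completes Theorem \ref{main manifolds}. Section \ref{sec flex} is devoted to the flexibility theorem. In Section \ref{sec torus} we apply it to torus knots and complete Theorem \ref{main knots}. All data are $C^\infty$; no analyticity is assumed.

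\section{Families and cycles of knots}\label{sec families}

\subsection{Definitions}

Consider quadruples $\mathcal X=(X_\bullet,X,\pi,\ev)$, where $\pi\colon X_\bullet\to X$ is an oriented circle bundle over a connected manifold, and the map $\ev\colon X_\bullet\to M$ embeds each fibre $F_x$ as a knot $\gamma_x$. Lift a vector of $T_xX$ along $F_x$, apply $d\ev$ and project to the normal bundle. This gives a linear map $\delta_x\colon T_xX\to\Gamma(N_{\gamma_x/M})$.

\begin{df}[\cite{DR}]
$\mathcal X$ is a \emph{family of knots} if the map $x\mapsto\gamma_x$ and all the maps $\delta_x$ are injective. A family is \emph{holomorphic} if $X$ is a complex manifold and all $\delta_x$ are complex linear. It is \emph{compact} if $X$ is.
\end{df}

\begin{df}
$\mathcal X$ is a \emph{cycle of knots} if $X$ is a closed oriented surface; no injectivity in $x$ is required. Its \emph{degree} is the degree of $\ev$, which is zero if $M$ is not compact.
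\end{df}

The pullback of $\omega_\nu$ to $X$ is $\pi_*\ev^*\nu$, so the period of $\omega_\nu$ over a cycle is $\int_{X_\bullet}\ev^*\nu$. Thus condition (ii) in both theorems means that there is a cycle of non-zero degree.

On a holomorphic family the closed form $\pi_*\ev^*\nu$ is K\"ahler \cite[Section 5.1]{DR}. If the base is compact of positive dimension, this form is not exact, so it has non-zero integral over some closed surface mapped to the base. Pulling the family back to that surface proves (i)$\Rightarrow$(ii) in both theorems.

\subsection{Null covectors}

We describe a metric $g$ by the \emph{cometric} $Q=g^{-1}$, extended complex bilinearly to $T^*M\otimes\CC$. A covector $\theta$ is \emph{null} if $Q(\theta,\theta)=0$. A non-zero null covector has a real line as its kernel, and it maps the orthogonal plane conformally onto $\CC$. In particular it orients this plane, and hence the line. The next lemma follows at once.

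\begin{lemma}\label{lem null}
Let $X$ be a Riemann surface with local coordinate $x$. Suppose that for each $y\in X_\bullet$ there is a non-zero null covector $\theta$ at $\ev(y)$, depending continuously on $y$ up to scale, such that $\ev^*\theta$ is a complex multiple of $\pi^*dx$ at $y$. If the knots are oriented by $\theta$, then all $\delta_x$ are complex linear.\qed
\end{lemma}

Where $\ev$ is a local diffeomorphism, the hypothesis says that $W=x\circ\pi\circ\ev^{-1}$ has null differential. That is, $W$ is horizontally conformal and its fibres form a conformal foliation \cite{BW}.

\section{Examples}\label{sec examples}

Here we prove the implication (iii)$\Rightarrow$(i) of Theorem \ref{main manifolds}. All the bases will be curves.

\subsection{Families whose evaluation map is a covering}

\begin{prop}
The manifolds of types (a), (b) and (c) carry compact holomorphic families of dimension one.
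\end{prop}
\begin{proof}
In each case $\ev$ is a finite covering and $\pi$ is a Riemannian submersion for the lifted metric, so Lemma \ref{lem null} applies and $\delta_x$ is injective.

(a) Choose a metric for which the bundle projection is a Riemannian submersion, and let $X$ be a component of the space of oriented fibres. For an orientable base this example is in \cite{DR}.

(b) Let $T\subset\SU(2)$ be a maximal torus. Put $X=T\backslash\SU(2)$ and $X_\bullet=(\Gamma\cap T)\backslash\SU(2)$. If $g\in\Gamma$ and $gTm$ meets $Tm$, then $g\in T$, so the fibres embed in $M$. If $gTm=Tm'$ as oriented circles, then $g$ centralises $T$. Hence $g\in T$ and $Tm=Tm'$, so the knots are distinct.

(c) These five manifolds are the mapping tori of rotations of a flat $T^2$ of order $n=1,2,3,4,6$. Let $X_\bullet=T^2\times\R/n\Z$ be the $n$-fold cyclic cover, fibred by the oriented closed geodesics in a fixed rational direction tangent to $T^2$. Each geodesic lies in a torus $T^2\times\{t\}$, which embeds in $M$. The knots are distinct because every non-trivial deck transformation changes the chosen direction.
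\end{proof}

\subsection{Connected sums}

When only two knots pass through each point, the metric can be found by linear algebra.

\begin{lemma}\label{lem two}
Let $W_1,W_2$ be submersions from a $3$-manifold to Riemann surfaces, with nowhere tangent fibres. Then there is a metric for which $dW_1$ and $dW_2$ are null.
\end{lemma}
\begin{proof}
Each $W_j$ gives a conformal structure on the plane spanned by $\Re dW_j$ and $\Im dW_j$. The two planes meet in a line. Choose a norm on this line, extend it to both planes in the given conformal classes, and declare the two orthogonal complements of the line to be perpendicular.
\end{proof}

\begin{prop}
For every $n$, the manifold $\#_n(S^1\times S^2)$ has a conformal structure with a holomorphic family parametrised by a compact curve of genus $n$.
\end{prop}
\begin{proof}
Let $P$ be the complement of $n+1$ small round discs in $\CP^1$. If the discs are small enough, the boundary circles have disjoint collars with holomorphic coordinates $x\in\CC/2\pi\Z$, $0\le\Im x\le4$. The base will be the double $X=P\cup\overline P$, on which these coordinates extend to $|\Im x|\le4$.

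We first describe the family near one boundary circle. For small $\eps>0$ consider on the Euclidean space $\CC\times\R\ni(v,z)$ the equation
\[
F:=v(\bar v-\eps e^{ix})+(z-x)^2=0 .
\]
Here $F$ is the complexified squared distance to the point $c(x)=(\frac\eps2e^{ix},\frac{i\eps}2e^{ix},x)$ of $\CC^3\setminus\R^3$. Its zero set is therefore the round circle with centre $\Re c$ and radius $|\Im c|$ in the plane orthogonal to $\Im c$. This circle lies within $O(\eps)$ of $\{|v|=|\Im x|,\ z=\Re x\}$, so it embeds in $\CC\times\R/2\pi\Z$. Along it the differential $\theta$ of $F$ in the variables $(v,z)$ is non-zero and null, and $\ev^*\theta=-F_x\,dx$. By Lemma \ref{lem null}, $\delta_x$ is complex linear. It is non-zero, because $\{F_x=0\}$ is a straight line. The oriented circle determines $c(x)$, so these knots are distinct.

Through a point with $v=re^{i\varphi}$, $\frac12\le r\le\frac72$, there pass two of the circles, with parameters $x_\pm=z\pm ir+O(\eps)$. Put $W_1=x_+$ and $W_2=\bar x_-$; both take values in $P$. Expanding the equation gives
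\[
W_2-W_1=\frac{i\eps}{2}\left(e^{-r}e^{i(z+\varphi)}-e^{r}e^{-i(z+\varphi)}\right)+O(\eps^2),
\]
with all derivatives. As $\varphi$ varies, the leading term traces an ellipse centred at $0$. Fix a metric on $P$. It follows that $(W_1,W_2)$ embeds the region $1<\Im W_1<3$ in $P\times P$ as a hypersurface of the form
\[
\left\{\big(w,\exp_w(\eps\rho_\eps(\eta)\eta)\big)\ :\ \eta\in T_wP,\ |\eta|=1\right\},
\]
where the positive functions $\rho_\eps$ converge smoothly to a positive function as $\eps\to0$.

Do this in each collar. Using a fixed cut-off in $2<\Im w<3$, extend $\rho_\eps$ by $1$ over the rest of $P$. We obtain a hypersurface $M^\circ\subset P\times P$, which is a circle bundle over the complement of the collars $\Im w\le1$. Its second projection $W_2$ is $C^1$-close to the first projection $W_1$, so both are submersions. Their fibres are nowhere tangent, because $M^\circ$ is embedded in the product.

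Glue the $n+1$ Euclidean solid tori bounded by $\Im W_1=2$ to $M^\circ$ along $1<\Im W_1<2$. The meridians are glued to the fibres, so the result is $M=\partial(P\times D^2)=\#_n(S^1\times S^2)$. For $|\Im x|<\frac32$ let $\gamma_x$ be the round circle above. To the other points of $P$ and $\overline P$ assign the fibres of $W_1$ and $W_2$ respectively. Exactly two knots pass through each point of $M^\circ$, in different directions, so this is a family. The cometrics for which given covectors are null form a convex set. We can therefore patch the flat cometrics with the one given by Lemma \ref{lem two} on $M^\circ$, and conclude by Lemma \ref{lem null}.
\end{proof}

\section{Topology of cycles of knots}\label{sec topology}

In this section we prove the implications (ii)$\Rightarrow$(iii). We use geometrisation and the standard theory of Seifert manifolds and JSJ decompositions, for which see \cite{Ja,Sc}.

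\subsection{Cycles of links in $S^3$}

\begin{lemma}\label{lem linking}
Let $X_\bullet$ and $X'_\bullet$ be oriented circle bundles over a closed connected oriented surface $X$. Let $f\colon X_\bullet\to S^3$ and $f'\colon X'_\bullet\to S^3$ be maps such that, for every $x$, the loops $f|_{F_x}$ and $f'|_{F'_x}$ are disjoint and have linking number zero. Then $\deg f=0$.
\end{lemma}
\begin{proof}
The $3$-cycle $(\pi,f)\colon X_\bullet\to X\times S^3$ has a dual class in the second cohomology of $X\times S^3$ relative to the complement of its image. This class pulls back to a class $U\in H^2(X\times S^3,X'_\bullet)$ in the relative cohomology of the map $(\pi',f')$. The pair is fibred over $X$ with fibre $(S^3,S^1)$, whose cohomology vanishes in degrees $0$ and $1$. By the Serre spectral sequence, $U$ is determined by its restriction to $H^2(S^3,S^1)=\Z$, and this restriction is the linking number. So $U=0$. On the other hand, $U$ takes the value $\pm\deg f$ on $X\times\{\mathrm{pt}\}$.
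\end{proof}

\begin{lemma}\label{lem seifert}
Consider finitely many cycles of knots in $S^3$ with a common base $X$, such that the knots over each $x\in X$ are disjoint. If one of the cycles has non-zero degree, then the exterior $E$ of the resulting link is Seifert fibred.
\end{lemma}
\begin{proof}
By Lemma \ref{lem linking}, the distinguished component has non-zero linking number with each of the others. So the link is not split and $E$ is aspherical. After pulling back by a map of degree one we may assume that $X$ is aspherical too. The link complements form a bundle $\mathcal E\subset X\times S^3$ over $X$, and $G=\pi_1\mathcal E$ is an extension of $\pi_1X$ by $\pi_1E$.

The class dual to the distinguished cycle is a non-zero multiple of the generator of $H^2(X\times S^3)=H^2(X)$, and it vanishes on $\mathcal E$. Hence no finite cover of $X$ lifts to $\mathcal E$. In other words,
\begin{itemize}
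\item[$(*)$] no subgroup of $G$ maps isomorphically onto a subgroup of finite index in $\pi_1X$.
\end{itemize}

Suppose that $E$ is not Seifert fibred. The JSJ decomposition is unique up to isotopy, so $G$ acts on the JSJ tree of $\pi_1E$. The stabilisers of vertices and edges project onto subgroups of finite index in $\pi_1X$. The stabiliser $G_v$ of a vertex meets $\pi_1E$ in the group $\pi_1E_v$ of the corresponding piece.

If some $E_v$ is hyperbolic, then $\pi_1E_v$ has trivial centre and finite outer automorphism group. Its centraliser in $G_v$ contradicts $(*)$.

Otherwise there is a JSJ torus $T$ between two Seifert pieces, whose fibres $f_1,f_2\in\pi_1T$ are linearly independent. The sphere contains no Klein bottles and no non-separating tori. So each of the two pieces has a unique Seifert fibration up to isotopy, and its base is a sphere with at least three special points, that is, holes or cone points. After a finite cover of $X$, the monodromy preserves both pieces, the orientations of their fibres, and all special points.

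For the first piece $E_v$, forget all the special points except the hole $T$ and two others. This gives a quotient $O=\langle\alpha\rangle*\langle\beta\rangle$ of $\pi_1E_v$, a free product of two non-trivial cyclic groups, in which $\pi_1T$ maps onto $\langle\alpha\beta\rangle\cong\Z$ with kernel $\langle f_1\rangle$. The pure mapping class group of a sphere with three marked points is trivial, so $G_v$ acts on $O$ by inner automorphisms. Since $O$ has trivial centre, the quotient map extends to a homomorphism $G_v\to O$. The edge stabiliser $G_T$ centralises $\pi_1T$, as it fixes $f_1$ and $f_2$. It is therefore sent to the centraliser of $\alpha\beta$, which is $\langle\alpha\beta\rangle$.

Doing the same for the second piece, we get a homomorphism $G_T\to\Z^2$ which is injective on $\pi_1T\cong\Z^2$. Its kernel contradicts $(*)$.
\end{proof}

The knots with Seifert fibred exterior are the torus knots \cite{BZ}, so we obtain the following.

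\begin{cor}\label{cor torus}
A cycle of non-zero degree in $S^3$ consists of torus knots.\qed
\end{cor}

\subsection{Lifting to covers}

For the rest of the section, $M$ carries a cycle of knots of non-zero degree. In particular $M$ is closed.

\begin{thrm}[Kotschick--Neofytidis, \cite{KN}]\label{thm KN}
If a closed oriented $3$-manifold receives a map of non-zero degree from a circle bundle over a closed oriented surface, then either it has one of the geometries $\R^3$, $\mathrm{Nil}$, $\mathbb H^2\times\R$, $\widetilde{\mathrm{SL}}_2$, or it is a connected sum of spherical space forms and copies of $S^1\times S^2$.
\end{thrm}

Put $\Gamma=\pi_1M$, and let $k\in\Gamma$ be the class of a knot of the cycle. The subgroup $\ev_*\pi_1X_\bullet$ has finite index and centralises $k$.

Let $\Lambda$ be a normal subgroup of $\Gamma$ containing $k$, and let $\widehat M\to M$ be the corresponding cover. Its pullback to $X_\bullet$ is trivial on the fibres, so it comes from a cover of $X$. The latter has finitely many components, permuted transitively by $\Gamma/\Lambda$. Choose one of them, $\widehat X$. We get a proper map $\widehat\ev\colon\widehat X_\bullet\to\widehat M$ of non-zero degree, and knots $\hat\gamma_x$ for $x\in\widehat X$. Since the knots in $M$ are embedded,
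\begin{equation}\label{eq disjoint}
\hat\gamma_x\cap g\hat\gamma_x=\varnothing\qquad\text{for all }x\in\widehat X\text{ and }1\ne g\in\Gamma/\Lambda .
\end{equation}
We write $Y=\widehat X_\bullet\times_{\widehat X}\widehat X_\bullet$.

\subsection{Aspherical manifolds}

\begin{prop}\label{prop aspherical}
If $M$ is aspherical, then it is of type (a) or (c).
\end{prop}
\begin{proof}
Suppose first that $M$ is not flat. By Theorem \ref{thm KN} it is Seifert fibred, and we claim that $k=f^n$, where $f$ is the class of a regular fibre. If the base is hyperbolic, this holds because an isometry of $\mathbb H^2$ commuting with a lattice is trivial. In the remaining case it holds because an isometry of $\mathrm{Nil}$ commuting with a lattice lies in the centre of $\mathrm{Nil}$. Moreover $n\ne0$, since otherwise $\ev$ would factor through $X$ up to homotopy.

Take $\Lambda=\langle f\rangle$. Then $\widehat M$ is a trivial circle bundle over the Euclidean or hyperbolic plane. If $M$ has an exceptional fibre, some $g\in\Gamma/\Lambda$ acts on this plane as a non-trivial rotation. Use normal coordinates at its centre to identify the plane with $\CC$. We get coordinates $(b,\theta)\colon\widehat M\to\CC\times S^1$ with $b\circ g=\zeta b$ and $\zeta\ne1$. Omitting $\widehat\ev$ from the notation, define
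\[
\Phi\colon Y\to\CC\times S^1\times S^1,\qquad\Phi(y,y')=\big(b(y)-\zeta b(y'),\ \theta(y),\ \theta(gy')\big).
\]
The knots have bounded length and $b$ is Lipschitz, so $b(y)-b(y')$ is bounded. Hence $\Phi$ is proper, and it is properly homotopic to $\big((1-\zeta)b(y),\theta(y),\theta(gy')\big)$. The latter map has degree $\pm n\deg\widehat\ev\ne0$. So $\Phi$ is surjective, and a preimage of a point $(0,\theta_0,\theta_0)$ contradicts \eqref{eq disjoint}. Thus $M$ is a circle bundle.

It remains to exclude the Hantzsche--Wendt manifold, whose holonomy contains the half-turns about the three coordinate axes. The element $k$ commutes with a lattice, so it is the translation by a vector $v$. As before $v\ne0$. Take for $\Lambda$ the translation subgroup, so that $\widehat M$ is a torus, and let $g$ have linear part $\operatorname{diag}(1,-1,-1)$. By \eqref{eq disjoint}, the map
\[
\Psi\colon Y\to\widehat M,\qquad\Psi(y,y')=\widehat\ev(y)-g\,\widehat\ev(y')
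\]
misses $0$, so it kills the volume class.

Let $\eta_j,\eta'_j\in H^1(Y,\R)$ be the pullbacks of the $j$-th coordinate $1$-form by $\widehat\ev(y)$ and by $\widehat\ev(y')$. A class in $H^1(\widehat X_\bullet,\R)$ with zero period on the fibre comes from $\widehat X$. Therefore $\eta_j-\eta'_j=v_j\tau$ for a single class $\tau$, which has period $1$ in the variable $y$. The pullback of the volume class by $\Psi$ is
\[
v_1\tau\,(v_2\tau+2\eta'_2)(v_3\tau+2\eta_3')=4v_1\,\tau\,\eta'_2\,\eta'_3 .
\]
Since $\int_Y\tau\eta'_1\eta'_2\eta'_3$ is a non-zero multiple of $\deg\widehat\ev$, we get $v_1=0$. The other two half-turns give $v_2=v_3=0$, a contradiction.
\end{proof}

\subsection{Reducible manifolds}

\begin{prop}\label{prop reducible}
If $M$ is not aspherical and $\Gamma$ is infinite, then $M$ is of type (d) or is $\RP^3\#\RP^3$, which is a circle bundle over $\RP^2$.
\end{prop}
\begin{proof}
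Suppose not. By Theorem \ref{thm KN}, $M$ has a summand $S^3/H$ with $H\ne1$, and $\Gamma$ is a non-trivial free product other than $\Z/2*\Z/2$. In such a group only the identity has a centraliser of finite index. So $k=1$ and we can take $\Lambda=1$. The surface $\widehat X$ is then non-compact.

The universal cover $\widehat M$ is a tree of punctured $3$-spheres. One of them is $N=S^3\setminus\bigcup_{h\in H}hB$, where $B$ is a small open ball. The branch attached along $\partial B$ embeds in the closure of $B$, by nesting the successive punctured spheres. Transporting this embedding by $H$, we get an $H$-equivariant embedding $\widehat M\subset S^3$ which is the identity on $N$.

Choose a compact connected subsurface of $\widehat X$ whose interior contains all $x$ such that $\hat\gamma_x$ meets $N$. It has non-empty boundary, and over each boundary circle all the knots lie in a single ball $hB$. Cap this circle by a disc, over which the knots contract to the centre of $hB$. The result is a map $f$ to $S^3$ from a circle bundle over a closed surface. Counting preimages of a point of $N$ shows that $\deg f=\deg\widehat\ev\ne0$.

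Let $1\ne g\in H$. The loops defined by $f$ and by $gf$ are disjoint: this follows from \eqref{eq disjoint} away from the caps, and from $hB\cap ghB=\varnothing$ over them. They are constant over the centres of the caps, so their linking number is zero. This contradicts Lemma \ref{lem linking}.
\end{proof}

\subsection{Spherical manifolds}

Here we need the following known facts.
\begin{itemize}
\item[(D1)] For a round metric on a spherical space form $M\ne S^3,\RP^3$, the inclusion of the isometry group in $\Diff(M)$ is a homotopy equivalence \cite{BK}. Many cases were proved earlier, see \cite{HKMR}.
\item[(D2)] Let $E$ be a compact orientable Seifert manifold with one boundary torus. The identity component of $\Diff(E)$ is homotopy equivalent to a compact torus acting effectively on $E$. This is $T^2$ for the solid torus; otherwise it is trivial or a circle rotating the fibres \cite{Ha1,Ha2,HKMR}.
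\item[(D3)] If moreover $E$ is not a solid torus and the underlying surface of its base is a disc or a M\"obius band, then $\pi_0\Diff(E)$ maps with finite kernel to the mapping class group of the base with its cone points marked \cite[\S25]{Jo}.
\end{itemize}

\begin{prop}\label{prop spherical}
If $M=S^3/\Gamma$ with $\Gamma\subset\mathrm{SO}(4)$, then $M$ is of type (b).
\end{prop}
\begin{proof}
Suppose that $\Gamma$ lies in neither of the two factors $\SU(2)\subset\mathrm{SO}(4)$. Then its invariants in $\mathfrak{so}(4)=\mathfrak{so}(3)\oplus\mathfrak{so}(3)$ form an abelian algebra. By (D1), the identity component $\mathcal D$ of $\Diff(M)$ is homotopy equivalent to a torus. Every circle action on $M$ is isometric for some round metric, by the classification of Seifert fibrations of space forms. By (D1) again, a non-trivial circle action has infinite order in $\pi_1\mathcal D$.

After a finite cover of $X$, the components of the preimage of $\gamma_x$ in $S^3$ form separate cycles, of non-zero degree. By Lemma \ref{lem seifert}, the exterior $E$ of a knot $K$ of our cycle is finitely covered by a Seifert manifold. Hence $E$ is Seifert fibred. Let $\mathcal H\subset\mathcal D$ be the stabiliser of $K$. It is homotopy equivalent to a subgroup of $\Diff(E)$ which is a union of components. The torus action in (D2) extends to $M$, so by the previous paragraph $\pi_1\mathcal H\to\pi_1\mathcal D$ is injective.

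We claim that $\pi_0\mathcal H$ is finite or virtually free. If $E$ is a solid torus, this group acts faithfully on $H_1(\partial E)$ and preserves two distinct meridian slopes, so it is finite. Otherwise the meridian of $K$ is not a fibre, as $M$ is irreducible. So the fibration extends to $M$, and the base of $E$ is a disc with at most three cone points or a M\"obius band with at most one. The corresponding mapping class groups are finite or virtually free, and (D3) gives the claim.

Let $\mathcal H'\subset\mathcal H$ be a subgroup of finite index with $\pi_0\mathcal H'$ free. Then $H^2(B\mathcal H',\Q)$ injects into $\operatorname{Hom}(\pi_1\mathcal H,\Q)$, while $H^2(B\mathcal D,\Q)=\operatorname{Hom}(\pi_1\mathcal D,\Q)$ maps onto the latter space. So $H^2(B\mathcal D,\Q)\to H^2(B\mathcal H',\Q)$ is surjective. After another finite cover, our cycle gives a map $c\colon X\to\mathcal D/\mathcal H'\to B\mathcal H'$, whose composition with $B\mathcal H'\to B\mathcal D$ is null-homotopic. It follows that $c^*$ vanishes on $H^2(B\mathcal H',\Q)$.

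But $M$ is a rational homology sphere, so the universal $M$-bundle over $B\mathcal H'$ has the same $H^2(\cdot,\Q)$ as its base. The class dual to the universal knot is therefore an element of $H^2(B\mathcal H',\Q)$. Its pullback by $c$ evaluates on $X$ to the degree of the cycle, up to sign. This is a contradiction.
\end{proof}

Propositions \ref{prop aspherical}--\ref{prop spherical} cover all the cases of Theorem \ref{thm KN}, so Theorem \ref{main manifolds} is proved.

\section{Flexibility of conformal foliations}\label{sec flex}

Let $V\subset\R^3$ be a compact domain with smooth boundary and $\widetilde V\to V$ a $d$-sheeted covering. We regard a function $W$ on $\widetilde V$ as a multivalued function on $V$ with local branches $W_1,\dots,W_d$.

\begin{thrm}\label{thm flex}
Let $W\colon\widetilde V\to\CC$ be smooth, $Q$ a cometric on $V$, and $t\colon V\to\R/2\pi\Z$ a submersion. Suppose that
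\begin{itemize}
\item[(a)] at each point, the restrictions of $dW_1,\dots,dW_d,d\overline W_1,\dots,d\overline W_d$ to $\ker dt$ are pairwise linearly independent;
\item[(b)] there is a smooth function $\alpha\colon\widetilde V\to\CC$, vanishing near the boundary, such that $\theta=dW+\alpha\,dt$ satisfies $Q(\theta,\theta)=0$ and $Q(\theta,dt)\ne0$ everywhere.
\end{itemize}
Then there are a smooth function $W'$, arbitrarily $C^0$-close to $W$, and a smooth cometric $Q'$, such that $(W',Q')=(W,Q)$ near $\partial V$ and each $dW'_i$ is nowhere zero and null for $Q'$.
\end{thrm}

A \emph{state} is a tuple $\sigma=(\theta_1,\dots,\theta_d,Q)$ of complex covectors and a real symmetric form on covectors. Put
\[
D(\sigma)=\big(Q(\theta_i,\theta_i)\big)_{i=1}^d\in\CC^d .
\]
The state is \emph{admissible} if $Q$ is positive, $D(\sigma)=0$, and the $2d$ covectors $\theta_i,\bar\theta_i$ are pairwise linearly independent. For a pair $u=(W,Q)$ we write $ju=(dW_1,\dots,dW_d,Q)$. We have to solve $D(ju)=0$. We first solve this equation approximately, and then correct the solution.

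\subsection{Approximate solutions}

\begin{prop}\label{prop approx}
Under the assumptions of Theorem \ref{thm flex}, there is a compact set $\mathcal K$ of admissible states with the following property. For every $\eps>0$ there is a smooth pair $u'=(W',Q')$, equal to $(W,Q)$ near $\partial V$, such that $|W'-W|<\eps$ and $ju'$ is everywhere within $\eps$ of $\mathcal K$.
\end{prop}
\begin{proof}
The problem is conformally invariant, so assume $Q(dt,dt)=1$. Let $\mathbf n$ be the vector dual to $dt$. To a cometric $h$ on $\ker dt$ associate the cometric $Q_h=\mathbf n^2+h$; the given $Q$ is of this form. The covector $dW_i+a_i\,dt$ is null for $Q_h$ exactly when $r_i=dW_i(\mathbf n)+a_i$ satisfies
\begin{equation}\label{eq root}
r_i^2=-h(dW_i,dW_i).
\end{equation}

Fix $m\in V$. By (b), $a=\alpha$ gives a solution with all $r_i\ne0$. Call a solution $(h,r)$ \emph{reachable} if it is joined to this one by a path of solutions on which no $r_i$ vanishes. By (a), each $dW_i$ defines a conformal structure on $\ker dt$, and these are $d$ distinct points in the disc of all conformal structures. The right-hand side of \eqref{eq root} vanishes only when $[h]$ is the $i$-th point, and it has winding number $\pm1$ around that point. Moving $h$ once around it therefore reverses the sign of $r_i$ and of no other root.

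So the set of reachable $r\in\CC^d$ is invariant under independent changes of signs. It is also invariant under positive scaling, and each of its coordinate projections spans $\CC$ over $\R$. Hence its convex hull is $\CC^d$. In particular, $0$ is interior to the convex hull of finitely many reachable values of $a$.

The corresponding paths, and weights representing $0$, extend smoothly to the points near $m$. Near $\partial V$ we use only the constant path. Now take a partition of unity, and shrink each path to the constant one outside the support of its weight. We obtain finitely many paths of solutions of \eqref{eq root}, defined and smooth over all of $V$ and starting at the solution given by (b), together with smooth weights $w_l\ge0$ such that
\[
\textstyle\sum_lw_l=1,\qquad\sum_lw_la^{(l)}=0,
\]
where $a^{(l)}$ is the value of $a$ at the end of the $l$-th path. Let $\mathcal K$ be the set of states on these paths, with all numberings of the branches. They are admissible by (a).

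Form a loop $(a(m,s),h(m,s))$, $s\in\R/2\pi\Z$, depending smoothly on $m$, which runs out and back along each path in turn and rests at the end of the $l$-th path for a fraction of time very close to $w_l(m)$. The mean value $\langle a\rangle$ is then as small as we wish. Let $H(m,s)$ be the primitive of $a-\langle a\rangle$ in $s$ with zero mean. For a large integer $\lambda$ put
\[
W'=W+\lambda^{-1}H(m,\lambda t),\qquad Q'=Q_{h(m,\lambda t)}.
\]
Then $dW'=dW+a(m,\lambda t)\,dt-\langle a\rangle dt+O(\lambda^{-1})$, and nothing changes near $\partial V$.
\end{proof}

\subsection{The linearised equation}

Let $\BB\subset\R^3$ be the closed unit ball. We use the Wiener norm $\|f\|=\int|\hat f|$, normalised so that $\|fg\|\le\|f\|\,\|g\|$ and $\sup|f|\le\|f\|$. For a smooth function on $\BB$, let $\|f\|_\BB$ be the infimum of the norms of its smooth compactly supported extensions. This norm has two useful properties.
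\begin{itemize}
\item[(W1)] If $h(m,s)$ is smooth, supported in $m\in\BB$ and $2\pi$-periodic in $s$, and $t$ is a linear function, then $\|h(m,\lambda t)\|\le\mathrm{const}\cdot\|h\|_{C^6}$ uniformly in $\lambda$.
\item[(W2)] A pseudodifferential operator of order $0$ with compactly supported kernel is bounded.
\end{itemize}
For (W1), expand $h$ in a Fourier series in $s$ and note that multiplication by $e^{in\lambda t}$ is an isometry. For (W2), note that the Fourier transform of the symbol in the space variable decreases rapidly, uniformly in the frequency variable.

Fix an admissible state $\sigma$. A \emph{correction} is a smooth pair $v=(F,G)$ supported in $\BB$, where $F$ takes values in $\CC^d$ and $G$ in real symmetric forms. We write $jv=(dF,G)$, so that
\[
\big(D'(\sigma)jv\big)_i=2Q(\theta_i,dF_i)+G(\theta_i,\theta_i).
\]
Let $\mathcal C$ be the space of smooth $\CC^d$-valued functions supported in $\BB$.

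\begin{lemma}\label{lem linear}
There are a finite-dimensional space $\mathcal N\subset\mathcal C$ of functions supported in the interior of $\BB$, a bounded linear map $\Pi\colon\mathcal C\to\mathcal N$, and a real linear map $S$ from $\mathcal C$ to corrections, such that $R=jS$ is the restriction of an operator as in (W2) and
\[
D'(\sigma)Rf=f-\Pi f .
\]
\end{lemma}
\begin{proof}
Complexify the operator $v\mapsto D'(\sigma)jv$ and put $\theta_{d+i}=\bar\theta_i$. Its symbol at $\zeta\in\CC^3$ is
\[
(F,G)\mapsto\big(2Q(\theta_i,\zeta)F_i+G(\theta_i,\theta_i)\big)_{i=1}^{2d}.
\]
For $\zeta\ne0$, at most two of the numbers $Q(\theta_i,\zeta)$ vanish, because a line meets the null conic in at most two points. The form $G$ can take arbitrary values on two independent covectors, so the symbol is surjective. By the Nullstellensatz its cokernel, as a graded $\CC[\zeta]$-module, vanishes in some degree $L\ge1$. Taking real parts, we get for each $|\beta|=L$ a real operator $T_\beta$ with constant coefficients such that $jT_\beta$ has order $L$ and $D'(\sigma)jT_\beta=\partial^\beta$.

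Let $\phi$ be a bump function in the interior of $\BB$ with integral $1$. The Bogovski\u\i{} operators $\mathcal B_1,\mathcal B_2,\mathcal B_3$ are pseudodifferential of order $-1$, preserve the property of being supported in $\BB$, and satisfy $f=\sum_l\partial_l\mathcal B_lf+(\int f)\phi$; see \cite[Section 3]{CM}. We may cut off their kernels outside a neighbourhood of $\BB\times\BB$. Iterating the identity $L$ times gives
\[
f=\sum_{|\beta|=L}\partial^\beta\mathcal B_\beta f+\Pi f,
\]
where $\mathcal B_\beta$ has order $-L$ and $\Pi f$ is a combination of the derivatives of $\phi$ of order less than $L$. Take $S=\sum T_\beta\mathcal B_\beta$.
\end{proof}

\subsection{Removing the cokernel}

The linearised operator is in general not surjective on $\mathcal C$. The missing directions are supplied by the non-linear terms.

\begin{lemma}\label{lem cokernel}
For every $\kappa>0$ there are $\tau\in(0,\kappa)$ and a continuous family of corrections $v_e$, parametrised by $e\in\mathcal N$ with $\|e\|\le\tau$, such that
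\[
\|jv_e\|\le\kappa,\qquad\|D(\sigma+jv_e)-e\|\le\kappa\tau .
\]
\end{lemma}
\begin{proof}
Choose generic linear coordinates $(z,t)\in\CC\times\R$, orthonormal for $Q$, and write $\theta_i=A_i\,dz+B_i\,d\bar z+C_i\,dt$. Then $4A_iB_i=-C_i^2\ne0$, and the $2d$ numbers $k_i=B_i/A_i$ and $k_{d+i}=1/\bar k_i$ are distinct.

For $|\mu|<1$ and $N>0$, let $Q_{\mu,N}$ be the cometric whose value on $A\,dz+B\,d\bar z+C\,dt$ is $4N^2(A+\mu B)(B+\bar\mu A)+C^2$. Thus $Q_{0,1}=Q$. For small $\mu$ put
\[
\psi_i(\mu)=\sqrt{(1+\mu k_i)(1+\bar\mu/k_i)},\qquad\psi_i(0)=1 .
\]
The covector $A_i\,dz+B_i\,d\bar z+C_iN\psi_i(\mu)\,dt$ is null for $Q_{\mu,N}$, and $\psi_{d+i}=\bar\psi_i$. The binomial series gives
\[
\psi_i(\delta e^{\sqrt{-1}s})=\sum_{n\in\Z}c_n(\delta)\,k_i^n\,e^{\sqrt{-1}ns},\qquad c_n(\delta)=\binom{1/2}{|n|}\delta^{|n|}\big(1+O(\delta^2)\big),
\]
with real coefficients $c_n$ independent of $i$. Fix a small $\delta>0$. By Vandermonde's determinant these $2d$ functions of $s$ are linearly independent. So there is a real linear map $w\mapsto n_w$ from $\CC^d$ to real trigonometric polynomials such that the mean value of $n_w\psi_i$ is $-w_i/2C_i^2$ for $1\le i\le d$.

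Let $\chi$ be a cut-off function in $\BB$, equal to $1$ on the supports of all elements of $\mathcal N$. Define the following functions of $(m,s)$:
\[
\mu=\delta\chi(m)e^{\sqrt{-1}s},\qquad N=\frac1{c_0(\delta\chi(m))}+n_{e(m)}(s),\qquad\widetilde C_i=C_iN\psi_i(\mu)+\frac{e_i(m)}{2C_i}.
\]
The mean value of $\widetilde C_i$ in $s$ is $C_i$. Let $H_i$ be the primitive of $\widetilde C_i-C_i$ with zero mean, and define $v_e$ by $F_i=\lambda^{-1}H_i$ and $G=Q_{\mu,N}-Q$, both evaluated at $s=\lambda t$. In the Wiener norm we have $dF_i=(\widetilde C_i-C_i)\,dt+O(\lambda^{-1})$, and hence
\[
D(\sigma+jv_e)_i=N\psi_i(\mu)\,e_i+\frac{e_i^2}{4C_i^2}+O(\lambda^{-1}).
\]
By (W1), the norms of $N\psi_i-1$, $\widetilde C_i-C_i$ and $G$ are $O(\delta)+O_\delta(\tau)$, uniformly in $\lambda$. It remains to choose $\delta$ small, then $\tau$ small, and then $\lambda$ large.
\end{proof}

\begin{lemma}\label{lem open}
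For every $\eta>0$ there is $\eps>0$ with the following property. If $u$ is a smooth pair on $\BB$ with $\|ju-\sigma\|_\BB<\eps$, and $E\in\mathcal C$ has $\|E\|<\eps$, then there is a correction $v$ with $\|jv\|<\eta$ and
\[
D(ju+jv)=D(ju)+E .
\]
The same $\eps$ can be used for all $\sigma$ in a compact set of admissible states.
\end{lemma}
\begin{proof}
Extend $ju-\sigma$ to a smooth compactly supported function $\rho$ with $\|\rho\|<\eps$. We look for $v=v_e+Sf$. By Lemma \ref{lem linear}, the equation becomes
\[
(e-\Pi f)+\big(f+E_e+\Psi(\rho+jv_e,Rf)\big)=0,
\]
where
\begin{align*}
E_e&=D(\sigma+\rho+jv_e)-D(\sigma+\rho)-E-e,\\
\Psi(\psi,\varphi)&=D(\sigma+\psi+\varphi)-D(\sigma+\psi)-D'(\sigma)\varphi .
\end{align*}
We make both brackets vanish. By Lemma \ref{lem cokernel}, $E_e\in\mathcal C$ has norm at most $\kappa\tau+O(\eps)$. We choose $\eps<\kappa$ so small that this is at most $2\kappa\tau$.

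The polynomial $\Psi$ vanishes for $\varphi=0$ and has no linear terms. So, if $\kappa$ is small, the map
\[
f\mapsto-E_e-\Psi(\rho+jv_e,Rf)
\]
is a contraction with constant $\frac12$ of the ball $\|f\|\le4\kappa\tau$ in the completion of $\mathcal C$. Its fixed point $f_e$ depends continuously on $e$. If also $4\kappa\|\Pi\|\le1$, then $e\mapsto\Pi f_e$ maps the ball $\|e\|\le\tau$ of $\mathcal N$ to itself, and Brouwer's theorem gives $e$ with $e=\Pi f_e$. This solves the equation with $\|jv\|=O(\kappa)$.

It remains to see that $f_e$ is smooth. The iterates $f_n$ of the contraction, starting at $0$, are smooth. The iterated commutators of $R$ with partial derivatives are again operators as in (W2). Differentiating the recursion and using induction on $|\beta|$, we get
\[
\|\partial^\beta f_{n+1}\|\le\tfrac12\|\partial^\beta f_n\|+\mathrm{const}_\beta .
\]
So each derivative is bounded independently of $n$, and the limit is smooth.

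Finally, if $\eps$ works for $\sigma$, then $\eps/2$ works for all nearby states. This gives the uniformity.
\end{proof}

\subsection{Exact solutions}

\begin{proof}[Proof of Theorem \ref{thm flex}]
Let $\mathcal K$ be given by Proposition \ref{prop approx}. Choose $\eta_{27}>0$ so that the states within $126\eta_{27}$ of $\mathcal K$ have positive $Q$ and non-zero $\theta_i$. Descending from $c=27$ to $c=1$, let $\eps_c\le\eta_c$ be the number given by Lemma \ref{lem open} for $\eta_c$ and $\mathcal K$, and put $\eta_{c-1}=\eps_c/250$.

Take an approximate solution $u$ from Proposition \ref{prop approx} with $\eps$ much smaller than $\eps_1$. Its error $E_0=D(ju)$ vanishes near $\partial V$. Magnify the space variable and the function by the same large factor. This does not change the values of $ju$, and makes its derivatives as small as we wish.

Cover the support of $E_0$ by unit balls $\BB_n$ centred at points $n\in\Z^3$. They lie in the interior of the magnified domain, and we can number the branches on each of them. Let $\chi_n$ be a subordinate partition of unity made of translates of one function. If $\eps$ is small and the magnification is large, then for each of our balls there is $\sigma_n\in\mathcal K$ with
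\[
\|ju-\sigma_n\|_{\BB_n}<\eps_1/2,\qquad\|\chi_nE_0\|<\eps_1 .
\]

Colour the balls by the $27$ residues of $n$ modulo $3$. Balls of one colour are disjoint, and each ball meets at most $125$ balls. For $c=1,\dots,27$ in turn, apply Lemma \ref{lem open} with $E=-\chi_nE_0$ in every ball of colour $c$. This is possible because the earlier corrections have changed $ju$ on such a ball by at most $125\eta_{c-1}=\eps_c/2$.

At the end the error is $E_0-\sum\chi_nE_0=0$. The state has changed by at most $125\eta_{27}$ at each point, so the cometric is positive and the differentials are non-zero. The change in the function is bounded independently of the magnification, so it is arbitrarily small on the original scale.
\end{proof}

\section{Families of torus knots}\label{sec torus}

\begin{thrm}\label{thm torus}
For every torus knot $K$ there are a conformal structure on $S^3$, round outside a solid torus, and a holomorphic family parametrised by $\CP^1$ whose members are isotopic to $K$.
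\end{thrm}

For the unknot one takes the Hopf fibration, so fix coprime integers $2\le p<q$. It suffices to realise one of the two mirror images of the $(p,q)$ torus knot, since the other is obtained by reflecting $S^3$ and conjugating the base. We first wind torus knots around a holomorphic family of great circles, in such a way that the result is holomorphic except over a small disc. We then repair it with Theorem \ref{thm flex}.

\subsection{An almost holomorphic family}

Identify the unit sphere $S^3$ with $\SU(2)$. For $w\in\CC^2\setminus0$ let $u_w\in\mathfrak{su}(2)$ be the element with $u_ww=iw$, and define a left-invariant complex $1$-form by
\[
\vartheta_w=\det(w,\,m^{-1}dm\,w).
\]
For $w=(1,0)$ this is the lower left entry of $m^{-1}dm$. By equivariance, $\vartheta_w$ is always null with kernel $\R u_w$, and $[w]\mapsto[\vartheta_w]$ parametrises the null conic. If $|z|=|w|\ne0$, there is a unique $m\in\SU(2)$ with $z=mw$. Differentiating this relation gives, with Hermitian products in the second line,
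\begin{align}
\det(z,dz)-\det(w,dw)&=\vartheta_w,\label{eq contact}\\
\langle dz,z\rangle-\langle dw,w\rangle&=\langle m^{-1}dm\,w,w\rangle .\label{eq CR}
\end{align}
The right-hand side of \eqref{eq CR} vanishes exactly on $u_w^\perp$.

Put $a=q+p$, $b=q-p$ and $X=\CP^1$. Let $A,B\colon\CC^2\setminus0\to\CC^2\setminus0$ be homogeneous polynomial maps of degrees $a$ and $b$. Let $A^\vee,B^\vee\colon\CC^2\setminus0\to\CC^2$ be smooth maps, homogeneous under $\CC^*$ of degrees $-a$ and $-b$, such that
\[
\det(A,A^\vee)=\det(B,B^\vee)=1 .
\]
Over any affine chart of $X$ they can be chosen holomorphic, by B\'ezout's identity. Hence, by a partition of unity, they can be chosen holomorphic outside any prescribed disc $\Delta\subset X$. Put
\[
z=A+\eps bA^\vee,\qquad w=B+\eps aB^\vee .
\]

Since $a>b$, the hypersurface $Y_0=\{|A|=|B|\}$ meets each complex line through the origin transversally in a circle. Let $\rho(x)$ be the value of $|B|^2$ on the circle over $x\in X$. For small $\eps$, let $Y_\eps$ be the component of $\{|z|=|w|\}$ close to $Y_0$. As $a\equiv b\pmod2$, the equation $z=mw$ defines a map
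\[
\ev_\eps\colon X^\eps_\bullet=Y_\eps/\{\pm1\}\to S^3 .
\]
Denote by $\gamma^\eps_x$ the image of the fibre over $x$. For $\eps=0$ this fibre covers $p$ times the great circle $C_x=\{m:m[B(x)]=[A(x)]\}$.

We use coordinates $y=s\cdot(1,x)$ on $\CC^2$, allowing linear changes of $y$. On the union of the hypersurfaces $Y_\eps$, formula \eqref{eq contact} gives at $\eps=0$
\begin{equation}\label{eq variation}
\vartheta_B=c\,dx-2p\,d\eps,\qquad c=c_A(x)s^{2a}-c_B(x)s^{2b},
\end{equation}
where $c_A=\det(A,\partial_xA)$ and $c_B=\det(B,\partial_xB)$ are evaluated at $(1,x)$.

\begin{lemma}\label{lem almost}
For small $\eps>0$, the map $\ev_\eps$ embeds every fibre as a $(p,q)$ torus knot, whose points lie at distance $2p\eps/\rho(x)+O(\eps^2)$ from $C_x$. For $x\notin\Delta$, the map $\delta_x$ is complex linear for the round metric.
\end{lemma}
\begin{proof}
Fix $y\in Y_0$ over $x$. After left and right translations we may assume $A(y)=B(y)=(\sqrt\rho,0)$. For $|s|=1$ and $\tau=s^2$ we have $\ev_0(sy)=\operatorname{diag}(\tau^p,\tau^{-p})$ and $\vartheta_{B(sy)}=\tau^b\vartheta_{B(y)}$. By \eqref{eq variation}, the first column of the matrix describing $\gamma_x^\eps$ is
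\begin{equation}\label{eq knot}
\left(\tau^p+O(\eps),\ -\frac{2p\eps}{\rho}\,\tau^{-q}+O(\eps^2)\right),
\end{equation}
with all derivatives. This proves the first statement.

On the Euler field $s\partial_s$, both $\det(z,dz)$ and $\det(w,dw)$ take the value $-2\eps ab$. So, where $z$ and $w$ are holomorphic, the left-hand side of \eqref{eq contact} is a multiple of $dx$, and Lemma \ref{lem null} applies.
\end{proof}

\subsection{General position}

Fix a real left-invariant $1$-form $\xi$ such that $\xi(u_w)>0$ and $\ker\xi\ne u_w^\perp$ for $w=(1,0)$. The map $[w]\mapsto[\vartheta_w|_{\ker\xi}]$ is the projection of the null conic from the point $[\xi]$, and it ramifies only where $\ker\xi=u_w^\perp$. So there is an open disc $U\subset\CP^1$ around $[1:0]$ on which this map is injective and both conditions on $\xi$ hold. Call $x\in X$ \emph{double} if $C_x=C_{x'}$ as sets for some $x'\ne x$.

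\begin{lemma}\label{lem generic}
One can choose $A$, $B$ and $x_0\in X$ so that
\begin{itemize}
\item[(1)] the map $x\mapsto C_x$ is an immersion with finitely many double points, and $\rho(x)\ne\rho(x')$ whenever $x\ne x'$ and $C_x=C_{x'}$;
\item[(2)] at every point of $\ev_0^{-1}(C_{x_0})$ we have $[B]\in U$;
\item[(3)] at every such point $c\ne0$, $\partial_sc\ne0$, and $x$ is not double.
\end{itemize}
\end{lemma}
\begin{proof}
Take rational functions $\phi,\psi$ of degrees $a,b$ with a common zero $x_0$ and no common pole. Let $[A]=[1:\kappa\phi]$ and $[B]=[1:\kappa\psi]$. Then $C_{x_0}$ is the diagonal circle, and it meets $C_x$ only if $|\phi(x)|=|\psi(x)|$. On this set $\psi$ is bounded, so (2) holds for small $\kappa>0$. Condition (2) is open in $(A,B,x_0)$, so it suffices to show that the other two conditions are generic.

For generic $A,B$ the maps $[A]$ and $[B]$ have no common critical point, so $x\mapsto C_x$ is an immersion. The values of $A$ and $B$ over two distinct points can be varied freely. The condition $C_x=C_{x'}$ says that the values of $([A],[B])$ at $x$ and $x'$ are equal or antipodal, which is four real equations. The condition $\rho(x)=\rho(x')$ is a fifth independent one. Sard's theorem gives (1), because a discrete semialgebraic set is finite.

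Let $Z\subset X_\bullet^0$ be the set where one of the conditions in (3) fails. Since $(c_A,c_B)\ne0$, the functions $c$ and $\partial_sc$ have finitely many zeros on each fibre. Let $\Omega_A,\Omega_B$ be the pullbacks of the Fubini--Study form by $[A],[B]$. A zero of $c$ over $x$ forces $\Omega_A=\Omega_B$ at $x$, and a zero of $\partial_sc$ forces $a^2\Omega_A=b^2\Omega_B$. Neither equality holds identically, because $a\ne b$. So $Z$ is semialgebraic of dimension at most $1$. The map $\ev_0$ has finite fibres, as $\det(A,mB)$ is a non-zero binary form for every $m$. Thus the projection of $\ev_0^{-1}(\ev_0Z)$ to $X$ has dimension at most $1$, and any $x_0$ outside it satisfies (3).
\end{proof}

\begin{lemma}\label{lem injective}
With this choice and for small $\eps>0$, all $\delta_x$ are injective and the knots $\gamma_x^\eps$ are pairwise distinct as sets.
\end{lemma}
\begin{proof}
The first statement holds for $\eps=0$ by (1), and it is open. For the second, view $S^3$ in $\R^4$ and consider $\mathfrak m_\eps(x)=\oint_{\gamma_x^\eps}m\wedge dm\in\Lambda^2\R^4$. The bivector $\mathfrak m_0(x)$ represents the oriented plane of $C_x$, so $\mathfrak m_0$ is a nowhere vanishing immersion. By \eqref{eq knot}, the normal displacements of the $p$ strands sum to zero to first order. So $\mathfrak m_\eps=\mathfrak m_0+O(\eps^2)$ in $C^1$.

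Suppose $\gamma^\eps_x=\gamma^\eps_{x'}$ with $x\ne x'$, along a sequence $\eps\to0$. Then $\mathfrak m_\eps(x)=\pm\mathfrak m_\eps(x')$. Hence $x$ and $x'$ stay apart, and $C_x$ is within $O(\eps^2)$ of $C_{x'}$. Lemma \ref{lem almost} then gives $\rho(x)-\rho(x')=O(\eps)$. A limit of these pairs contradicts (1).
\end{proof}

\subsection{Correcting the family}

\begin{proof}[Proof of Theorem \ref{thm torus}]
By (2), $\xi$ does not vanish on the tangent to $C_{x_0}$. Rescale it so that its period along this circle is $2\pi$. Then there is a map $t$ from a neighbourhood of $C_{x_0}$ to $\R/2\pi\Z$ with $dt=\xi$ at the points of $C_{x_0}$.

Let $V$ be a thin closed tube around $C_{x_0}$. Since $c\ne0$, the map $\ev_0$ is a covering over $V$. For small $\eps$ so is $\ev_\eps$, and we identify these coverings with a single $\widetilde V$. The circles meeting $C_{x_0}$ form a one-dimensional set, so we may assume that some $C_x$ misses $V$. Choose the coordinate on $X$ so that this is $x=\infty$. The projection to $X$ is now a function $W^\eps\colon\widetilde V\to\CC$. By \eqref{eq variation},
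\[
dW^0=\vartheta_B/c,\qquad W^\eps=W^0+\eps f+O(\eps^2),\quad\text{where }f=2p/c .
\]
Neither $W^0$ nor $f$ depends on $A^\vee,B^\vee$. We may therefore fix $V$ first, then a disc $\Delta\ni x_0$ so small that the circles $C_x$ with $x\in\overline\Delta$ lie in the interior of $V$, and finally $\eps$. Let us check the hypotheses of Theorem \ref{thm flex} for $W^\eps$ and the round cometric $Q$. All the non-vanishing statements below are verified on $C_{x_0}$, and so hold on a thin enough $V$.

\emph{Hypothesis (a).} By (2), all the branches $dW^0_i$ orient $\ker dt$ in the same way. So none of them is proportional there to any $d\overline{W^0_j}$. If $W_i^0\ne W_j^0$ at a point, then by (3) the two great circles through it are distinct. So the two values $[B]\in U$ are distinct, and $dW_i^0,dW_j^0$ are independent on $\ker dt$ by the choice of $U$.

If $W_i^0=W_j^0$ and $i\ne j$, the two branches differ by $s^2\mapsto\zeta s^2$, where $\zeta^p=1$ and $\zeta\ne1$. As $a\equiv b\pmod p$ and $b$ is prime to $p$, this multiplies $f$ by $\zeta^{-b}\ne1$. Hence
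\[
dW_i^\eps\wedge dW_j^\eps=\eps(\zeta^{-b}-1)\,\partial_sf\;dx\wedge ds+O(\eps^2).
\]
Here $\partial_sf\ne0$ by (3). The form $dx\wedge ds$ vanishes on a real plane tangent to $Y_0$ only if that plane is a complex line. By \eqref{eq CR}, the complex line tangent to $Y_0$ corresponds to $u_B^\perp$, which is not $\ker dt$. So (a) holds for small $\eps>0$.

\emph{Hypothesis (b).} We have $Q(dW^0,dW^0)=0$ and $Q(dW^0,dt)\ne0$, the latter because $\ker dt\ne u_B^\perp$. So for small $\eps$ there is a unique small $\alpha$ for which $dW^\eps+\alpha\,dt$ is null. It is smooth, and $Q(dW^\eps+\alpha\,dt,dt)\ne0$. It vanishes near the boundary by Lemma \ref{lem almost} and the choice of $\Delta$.

Fix $\eps$, write $(X_\bullet,X,\pi,\ev)$ for the family of knots $\gamma_x^\eps$, and let $(W',Q')$ be given by Theorem \ref{thm flex}. Extend $Q'$ by the round cometric. Define $\pi'\colon X_\bullet\to X$ to be $W'$ on $\widetilde V$ and $\pi$ elsewhere. This is a submersion, hence a fibre bundle, and its fibre over $\infty$ is unchanged. So its fibres are circles. The map $\ev$ immerses them, since it is a local diffeomorphism on $\widetilde V$.

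The old knots are embedded, so the branches of $W^\eps$ take pairwise distinct values at each point of $V$. If $W'$ is close enough to $W^\eps$, its branches stay a fixed distance apart. Therefore $\ev$ embeds the fibres of $\pi'$. The new knots $\gamma'_x$ are all isotopic to the torus knot $\gamma'_\infty=\gamma_\infty^\eps$. By Lemmas \ref{lem null} and \ref{lem almost}, all the maps $\delta_x$ are complex linear. They are non-zero, because a new knot either meets $V$, where $\ev$ is a local diffeomorphism, or is an old knot.

Finally, suppose $\gamma'_x=\gamma'_{x'}$ with $x\ne x'$. By Lemma \ref{lem injective} this knot meets $V$. So $x$ and $x'$ are values of different branches of $W'$ at one point, and are a fixed distance apart. Each fibre of $\pi'$ lies in a thin tube around the corresponding fibre of $\pi$ and is homologous to it there. Thus $\gamma'_x\to\gamma^\eps_x$ in the Hausdorff metric, uniformly in $x$, as $W'\to W^\eps$. For a close enough approximation this contradicts Lemma \ref{lem injective}. Hence $(X_\bullet,X,\pi',\ev)$ is the required holomorphic family.
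\end{proof}

This completes the proof of Theorem \ref{main knots}. Our construction does not prescribe the conformal structure, and it treats knot types only in $S^3$. We leave the following open.

\begin{q}
Can a non-trivial torus knot belong to a compact holomorphic family of positive dimension in the round sphere? For the other manifolds of Theorem \ref{main manifolds}, does every component of $\Kn(M)$ on which $\omega_\nu$ has a non-zero period contain a compact complex curve for some conformal structure?
\end{q}

\end{document}
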